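\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Boundary regularity for orthotropic equations]{On the boundary regularity for obstacle problems to orthotropic equations}
\author{Claude}
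\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions to obstacle and Dirichlet problems for the orthotropic $p$-Laplacian with $p\ge 2$ have a H\"older continuous gradient up to the boundary in every dimension, provided that the domain and the data are of class $C^{1,\beta}$. For different exponents $2\le p_1\le\dots\le p_n$ and smooth data the same is true if $p_n\le 2p_1$, and no weaker bound on $p_n/p_1$ suffices in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. This paper deals with the behavior near $\partial\Omega$ of solutions to equations modeled on the orthotropic, or pseudo, $p$-Laplace equation
\begin{equation}\label{e.model}
-\sum_{i=1}^n\partial_i\big(|\partial_iu|^{p-2}\partial_iu\big)=f\quad\text{in }\Omega
\end{equation}
with $p\ge2$. For $p>2$ it degenerates as soon as one partial derivative of $u$ vanishes. We admit a separate exponent in each direction. That is, for $\p=(p_1,\dots,p_n)$ with $2\le p_1\le\dots\le p_n<\infty$ we consider
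\begin{equation}\label{e.pde}
-\Div\A(\nabla u)=f\quad\text{in }\Omega,\qquad\text{where }\A_i(\xi):=|\xi_i|^{p_i-2}\xi_i .
\end{equation}

Given an obstacle $\psi$ and boundary values $g$, we look for a function $u\ge\psi$ with $u=g$ on $\partial\Omega$ such that
\begin{equation}\label{e.vi}
\int_\Omega\A(\nabla u)\cdot\nabla(v-u)\dx\ge\int_\Omega f(v-u)\dx
\end{equation}
for all $v\ge\psi$ with the same boundary values. The function spaces are specified in the next section. The Dirichlet problem without obstacle is included, since its solution is bounded and $\psi$ may be a sufficiently negative constant.

Our main result reads as follows.

\begin{theorem}\label{t.main}
Let $\beta\in(0,1]$, let $\Omega$ be a bounded domain of class $C^{1,\beta}$, $f\in L^\infty(\Omega)$, and $g,\psi\in C^{1,\beta}(\R^n)$ with $\psi\le g$ on $\partial\Omega$. Let $u$ be the weak solution to the obstacle problem to \eqref{e.pde} with boundary values $g$ in the sense of Definition~\ref{d.sol}. Assume one of the following:
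\begin{itemize}
\item[(i)] $(2-\beta)p_n\le2p_1$;
\item[(ii)] $\Omega$ is convex and $\beta=1$;
\item[(iii)] $u$ is Lipschitz continuous in $\overline\Omega$.
\end{itemize}
Then $u\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha=\alpha(n,\p,\beta)\in(0,1)$. Its norm is bounded in terms of $n$, $\p$, $\beta$, $\Omega$, the norms of $f$, $g$, $\psi$ and, in case {\rm(iii)}, the Lipschitz constant of $u$.
\end{theorem}

Condition (i) always holds for \eqref{e.model}. For instance, bounded eigenfunctions of the pseudo $p$-Laplacian \cite{BK} with $p\ge2$ belong to $C^{1,\alpha}(\overline\Omega)$. For $\beta=1$, condition (i) becomes $p_n\le2p_1$. Beyond this bound, even continuity may be lost.

\begin{theorem}\label{t.example}
Let $p\ge2$, $q>2p$, $n\ge5q-2$ and $\p=(p,q,\dots,q)$. There are a spherical shell $\Omega$ and a smooth function $g$ such that the solution to \eqref{e.pde} with $f=0$ and boundary values $g$ is bounded, but does not belong to $C^0(\overline\Omega)$.
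\end{theorem}

For equations of $p$-Laplace type, H\"older continuity of the gradient up to the boundary was proved by Lieberman \cite{Lie}, and the obstacle problem was treated in \cite{CL}. The orthotropic theory is much more recent. Local Lipschitz continuity was obtained in \cite{BBLV} for equal exponents and in \cite{BB2} for bounded solutions and arbitrary $p_i\ge2$; for $p_i\le2$ we refer to \cite{BBL}. Interior continuity of the gradient in the plane was shown in \cite{BB1,LR}. The corresponding question in higher dimensions, raised in \cite{BBLV,Moo}, has just been answered for $p_i\ge2$ by Guan, Liang, Wang and Zhou \cite{GLWZ} and by Lee, Ok and Stroffolini \cite{LOS}. They prove interior $C^{1,\alpha}$ estimates for Lipschitz solutions with $f=0$, and these two papers are the closest to ours. To our knowledge, for $p>2$ and $n\ge3$ neither continuity of the gradient up to the boundary nor its continuity in the presence of an obstacle was known, even for \eqref{e.model}.

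The main difficulty already appears in a half-space with linear boundary values. A reflection is not available, since the half-space is in general oblique to the coordinate axes. The classical argument of Krylov \cite{Kry}, see also \cite{Lie}, applies a Harnack inequality and a barrier of Hopf type to the difference between $u$ and a plane. Here the equation for this difference degenerates in every direction in which the slope of the plane has a vanishing component, and the normal may be such a direction.

We therefore let the solution select the plane. As in \cite{GLWZ}, we follow the supremum of
$$
\Psi(\nabla u),\qquad\text{where }\Psi(\xi):=|\xi|^2+\sum_{i=1}^n|\xi_i|,
$$
over shrinking neighborhoods of a point, and we pass to scales on which it hardly changes. In Section~\ref{s.alternatives} we distinguish two alternatives. In the first one the supremum is approached away from the boundary, and an interior maximum principle from \cite{GLWZ} applies. In the second one it is approached at the boundary. This singles out a plane with slope $\xi$, and the difference between the plane and the solution is monotone in a direction $e\in\partial\Psi(\xi)$. If $e$ is transversal to the boundary, the difference has a sign and the equation is non-degenerate in the normal direction, so that the barrier from Section~\ref{s.normalized} can be used. If $e$ is tangential, the difference has vanishing Cauchy data. The solution then extends across the boundary, which brings us back to the interior case.

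In Section~\ref{s.reduction} this information is turned into a decay estimate by intrinsic scaling \cite{DB}. Each partial derivative is either near zero or away from zero in comparison with its oscillation, and the corresponding variable is rescaled accordingly. This follows the interior scheme of \cite{GLWZ,LOS}. Since the rescaling changes the normal, all estimates have to be uniform with respect to the half-space. The obstacle, the right-hand side and the curvature of the boundary are treated as perturbations in Sections~\ref{s.comparison}, \ref{s.interior} and~\ref{s.final}. The ratio $p_n/p_1$ is restricted only in Lemma~\ref{l.growth}. Theorem~\ref{t.example} is proved in Appendix~\ref{s.example}.

We do not claim that condition (i) is optimal for $\beta<1$ or in low dimensions. Exponents below $2$ and conormal boundary conditions are not covered by our arguments either.

\section{Definitions and auxiliary results}\label{s.aux}

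For a bounded open set $U\subset\R^n$ let
$$
W^{1,\p}(U):=\big\{v\in W^{1,1}(U):\partial_iv\in L^{p_i}(U)\text{ for all }i\big\}
$$
and $W_0^{1,\p}(U):=W^{1,\p}(U)\cap W_0^{1,1}(U)$. Throughout, $f$ is bounded and $\psi$ is Lipschitz continuous.

\begin{definition}\label{d.sol}
A function $u\in W^{1,\p}(U)$ with $u\ge\psi$ is a weak solution to the obstacle problem to \eqref{e.pde} in $U$ if \eqref{e.vi}, with $U$ in place of $\Omega$, holds for all $v\in u+W_0^{1,\p}(U)$ with $v\ge\psi$. It has boundary values $g$ if $u-g\in W_0^{1,\p}(U)$.
\end{definition}

Existence and uniqueness follow by minimizing the associated strictly convex functional. The restriction of a solution to an open subset is again a solution.

\begin{remark}
One may also define $W_0^{1,\p}$ as the closure of $C_0^\infty$. The solution in Theorem~\ref{t.main} is Lipschitz continuous, so it is the minimizer in this smaller class as well.
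\end{remark}

We call $b\in W^{1,\p}(U)$ a supersolution if $\int_U\A(\nabla b)\cdot\nabla\varphi\dx\ge\int_Uf\varphi\dx$ for all non-negative $\varphi\in W_0^{1,\p}(U)$, and we define subsolutions analogously. By density in $W_0^{1,1}(U)$, a Lipschitz function $b\in C^2(U)$ with $-\Div\A(\nabla b)\ge f$ is a supersolution. A function that is both a sub- and a supersolution for $f=0$ is called $\A$-harmonic. We will use the inequality
\begin{equation}\label{e.monotone}
\big(\A(\xi)-\A(\eta)\big)\cdot(\xi-\eta)\ge2^{2-p_n}\sum_{i=1}^n|\xi_i-\eta_i|^{p_i}.
\end{equation}
Choosing $v=\min\{u,b\}$ or $v=\max\{u,b\}$ in \eqref{e.vi} gives the comparison principle.

\begin{lemma}\label{l.comparison}
Let $u$ be a weak solution to the obstacle problem in $U$.
\begin{itemize}
\item[(i)] If $b\ge\psi$ is a supersolution and $(u-b)_+\in W_0^{1,1}(U)$, then $u\le b$.
\item[(ii)] If $b$ is a subsolution and $(b-u)_+\in W_0^{1,1}(U)$, then $b\le u$.
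\end{itemize}
\end{lemma}

For $\lambda,\omega>0$, the function
\begin{equation}\label{e.scaling}
y\mapsto\tfrac1\omega\,u\big(x_o+\omega(\lambda^{-1/p_1}y_1,\dots,\lambda^{-1/p_n}y_n)\big)
\end{equation}
solves the obstacle problem in which $\psi$ is transformed in the same way and $f$ is multiplied by $\omega/\lambda$. For $\lambda=1$ we call it the dilation of $u$ at $x_o$ with radius $\omega$.

Intrinsic scaling leads to a slightly larger class of equations. Fix $\Lambda:=p_n^23^{p_n}$. Let $\mathcal G$ be the set of all $G=(G_1,\dots,G_n)$ such that for each $i$ one of the following holds:
\begin{itemize}
\item $G_i(t)=c_i|t|^{p_i-2}t$ with a constant $c_i\in[\Lambda^{-1},1]$;
\item $G_i\in C^1(\R)$, $G_i(0)=0$, $\Lambda^{-1}\le G_i'\le\Lambda$, and $G_i'$ is $\Lambda$-Lipschitz.
\end{itemize}
This set is sequentially compact in $C^1_{\rm loc}(\R)$ and invariant under $G(t)\mapsto-G(-t)$. We consider Lipschitz continuous distributional solutions to
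\begin{equation}\label{e.G}
\sum_{i=1}^n\partial_i\big(G_i(\partial_iv)\big)=0,\qquad G\in\mathcal G.
\end{equation}
They obey the comparison principle, since each $G_i$ is strictly increasing.

The next two lemmas are taken from \cite{GLWZ}, where $n\ge3$ is assumed. The planar case follows by adding a variable on which $v$ does not depend. See also \cite[Theorem 1.4]{LOS}.

\begin{lemma}\label{l.interior_holder}
There are $\alpha_o\in(0,1)$ and $c$, depending only on $n$ and $\p$, such that every solution $v$ to \eqref{e.G} in $B_r$ with $|\nabla v|\le M$, where $M\ge1$, belongs to $C^1(B_r)$ and satisfies
$$
|\nabla v(x)-\nabla v(y)|\le cM^{p_n}\big(|x-y|/r\big)^{\alpha_o}\quad\text{for }x,y\in B_{r/2}.
$$
\end{lemma}

This is \cite[Theorem 1.2]{GLWZ}, applied with exponents in $\{2,p_i\}$. When $\|\nabla v\|_\infty<1$, one takes the geometric mean of the estimate there and the trivial bound $2\|\nabla v\|_\infty$, which halves the exponent.

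For $\xi\in\R^n$ define $e(\xi)\in\R^n$ by $e_i(\xi):=2\xi_i+\sgn\xi_i$, where $\sgn0=0$. Expanding the square shows that
\begin{equation}\label{e.convex}
\Psi(\eta)\le\Psi(\xi)\quad\Longrightarrow\quad|\eta-\xi|^2+\sum_{\{i:\,\xi_i=0\}}|\eta_i|\le e(\xi)\cdot(\xi-\eta).
\end{equation}

\begin{lemma}\label{l.smp}
Let $v$ solve \eqref{e.G} in a connected open set $U$, with $|\partial_iv|\le3$ for all $i$. If $\Psi(\nabla v)$ attains its supremum at a point of $U$, then $v$ is affine.
\end{lemma}

\begin{proof}
Let $\xi=\nabla v(x_o)$ at a maximum point $x_o$. The case $\xi=0$ is trivial. Otherwise set $z:=e(\xi)\cdot(\xi-\nabla v)$, and let $Q_R$ denote cubes centered at $x_o$. By \eqref{e.convex}, the hypothesis of \cite[Lemma 4.3]{GLWZ} holds, namely $|\nabla v-\xi|^2+\sum_{\{\xi_i=0\}}|\partial_iv|\le z$ in $Q_{2R}\Subset U$. That lemma states that for every $\gamma\in(0,1)$ and every small $\delta>0$ there is $\theta>0$ such that $\inf_{Q_{R/2}}z<\theta\delta$ implies $|Q_R\cap\{z\ge\delta\}|\le\gamma|Q_R|$. As $z(x_o)=0$, we get $\nabla v=\xi$ in $Q_R$. Hence $\{\nabla v=\xi\}$ is open and closed in $U$.
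\end{proof}

Finally, we recall \cite[Theorem 1.1]{BB2} and Campanato's characterization of H\"older spaces \cite{Cam}.

\begin{lemma}\label{l.BB}
Bounded $\A$-harmonic functions are locally Lipschitz continuous.
\end{lemma}

\begin{lemma}\label{l.campanato}
Let $U$ be a bounded Lipschitz domain, $u\in L^\infty(U)$ and $\alpha\in(0,1)$. Suppose that for all $x_o\in U$ and $\rho\le\rho_o$ there is an affine function $\ell$ with $|u-\ell|\le C\rho^{1+\alpha}$ a.e.\ in $U\cap B_\rho(x_o)$. Then $u\in C^{1,\alpha}(\overline U)$, with a bound depending only on $U$, $\alpha$, $\rho_o$, $C$ and $\|u\|_\infty$.
\end{lemma}

\section{Comparison estimates}\label{s.comparison}

If the obstacle is almost affine and $f$ is small, the solution is close to an $\A$-harmonic function. The proof uses Stampacchia's truncation method.

\begin{lemma}\label{l.approx}
Let $u$ be a weak solution to the obstacle problem in $U\subset B_1$ and $\eps\in(0,1]$. Suppose that $|f|\le\eps^{p_n-1}$, that $|\psi-\ell|\le\eps$ for an affine function $\ell$, and that $\tilde u\in W^{1,\p}(U)$ satisfies $|\tilde u-u|\le\eps$. Then the $\A$-harmonic function $h$ with boundary values $\tilde u$ satisfies $|u-h|\le c(n,\p)\eps$ in $U$.
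\end{lemma}

\begin{proof}
Since $\tilde u\ge\ell-2\eps$, comparison gives $h\ge\ell-2\eps\ge\psi-3\eps$. For $k\ge3\eps$ and either sign, the function $\varphi:=(\pm(u-h)-k)_+$ belongs to $W_0^{1,\p}(U)$, and $v=u\mp\varphi\ge\psi$ is admissible in \eqref{e.vi}. By \eqref{e.monotone} and Poincar\'e's inequality,
$$
\sum_i\int_U|\partial_i\varphi|^{p_i}\dx\le c\,\eps^{p_n-1}\int_U\varphi\dx\le c\,\eps^{p_n-1}\sum_i\int_U|\partial_i\varphi|\dx .
$$
For $N\ge1$ we have $|s|\le N\eps+N^{-1}\eps^{1-p_n}|s|^{p_i}$. We apply this to $s=\partial_i\varphi$ on $A_k:=\{\varphi>0\}$ and choose $N=N(n,\p)$ large enough to absorb the last term. This yields $\int_U|\nabla\varphi|\dx\le c\eps|A_k|$. By Sobolev's inequality, $I(k):=\int_U\varphi\dx$ satisfies
$$
I(k)\le c\eps|A_k|^{1+\frac1n}=c\eps\big(-I'(k)\big)^{1+\frac1n}\quad\text{for a.e. }k\ge3\eps,
$$
and $I(3\eps)\le c\eps$. Thus $\big(I^{1/(n+1)}\big)'\le-(c\eps)^{-n/(n+1)}$ as long as $I>0$, and $I(k)=0$ for $k\ge c\eps$.
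\end{proof}

Next we estimate the growth at a boundary point. The barrier is a variant of the classical logarithmic one, cf.\ \cite{Ser} and \cite[Chapter 14]{GT}.

\begin{lemma}\label{l.growth}
Let $\kappa\ge1$, let $U\subset B_\kappa$ be open with $0\in\partial U$, and let $\nu$ be a unit vector. Assume that either
\begin{itemize}
\item[(a)] $\beta=1$ and $U\subset\{x\cdot\nu>0\}$, or
\item[(b)] $(2-\beta)p_n\le2p_1$ and $U\subset\{x\cdot\nu>-\kappa|x|^{1+\beta}\}$.
\end{itemize}
Let $u$ be a weak solution to the obstacle problem in $U$ with Lipschitz boundary values $g$. Suppose that $|f|,|g|,|\psi|\le\kappa$, that $\psi$ is $\kappa$-Lipschitz, and that
$$
\psi\le g\quad\text{and}\quad|g-\ell|\le\kappa|x|^{1+\beta}\quad\text{on }\partial U
$$
for an affine function $\ell$ with $|\nabla\ell|\le\kappa$. Then $|u(x)-g(0)|\le c|x|$ a.e.\ in $U$, where $c=c(n,\p,\beta,\kappa)$.
\end{lemma}

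\begin{proof}
Comparison with $\pm\big(10\kappa^3-\kappa(x_1+2\kappa)^2\big)$ gives $|u|\le10\kappa^3$. Let
$$
s(x):=x\cdot\nu\quad\text{in case (a)},\qquad s(x):=x\cdot\nu+2\kappa|x|^{1+\beta}\quad\text{in case (b)}.
$$
Then $0<s\le c|x|$ in $U$, and $s\ge\kappa|x|^{1+\beta}$ in case (b). Hence, for small $\tau\in(0,1)$, we have $|\nabla s-\nu|\le\frac12$ in $D:=U\cap\{s<\tau\}$. Moving in the direction $-\nu$, we infer that $\dist(x,\partial U)\le2s(x)$ in $D$. For $K,\eps>0$ define
$$
b:=\ell+\kappa|x|^{1+\beta}+\phi(s),\qquad\phi(s):=\int_0^s(Kt^\beta+\eps)^{-1/\beta}\,\mathrm dt .
$$
With $P:=\phi'(s)$ we have $\phi''(s)=-Ks^{\beta-1}P^{1+\beta}$. Suppose for the moment that $P\ge P_o\ge1$ in $D$. Set $N:=1$ in case (a) and $N:=P$ in case (b). Since $|x|^{\beta-1}\le cs^{\beta-1}$, there is $c_1=c_1(\beta,\kappa)$ such that in $D$
$$
|\partial_ib-P\partial_is|\le c_1,\qquad\partial_i^2b\le s^{\beta-1}\big(c_1N-KP^{1+\beta}(\partial_is)^2\big).
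$$
Let $K\ge8nc_1$ and $P_o\ge4\sqrt n(c_1+1)$. We estimate the terms $T_i:=(p_i-1)|\partial_ib|^{p_i-2}\partial_i^2b$ of $\Div\A(\nabla b)$ at a point of $D$. If $T_i>0$, then $(P\partial_is)^2\le NP^{1-\beta}$, and therefore
$$
T_i\le cs^{\beta-1}N\big(NP^{1-\beta}\big)^{\frac{p_n-2}2}\le cs^{\beta-1}P^{p_1-1+\beta}.
$$
The last step is trivial in case (a). In case (b) it is exactly the condition $(2-\beta)p_n\le2p_1$. On the other hand, $|\partial_js|\ge1/(2\sqrt n)$ for some $j$. For this index,
$$
|\partial_jb|\ge\frac P{4\sqrt n}\ge1,\qquad\partial_j^2b\le-\frac K{8n}s^{\beta-1}P^{1+\beta},
$$
so that $T_j\le-c^{-1}Ks^{\beta-1}P^{p_1-1+\beta}$. The constants $c$ do not depend on $K$, $\tau$, $\eps$ or $P_o$. We fix $K$ so large that $\Div\A(\nabla b)\le-\kappa$ in $D$.

If $\bar x\in\partial U$ is closest to $x\in D$, then
$$
\psi(x)\le g(\bar x)+\kappa|x-\bar x|\le\ell(x)+\kappa|x|^{1+\beta}+cs(x).
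$$
As $\phi(s)\ge P_os$ in $D$, we may fix $P_o$ so large that $b\ge\psi$ there. Now we choose $\tau$ with $K\tau^\beta\le\frac12P_o^{-\beta}$, and then $\eps\le\frac12P_o^{-\beta}$. This ensures that $P\ge P_o$ in $D$. Since $\phi(\tau/2)\to\infty$ as $\eps\to0$, we can also achieve $b>10\kappa^3$ in $U\cap\{s\ge\tau/2\}$.

Because $b\ge g$ on $\partial U$, it follows that $(u-b)_+\in W_0^{1,1}(D)$. Lemma~\ref{l.comparison} yields $u\le b\le g(0)+c|x|$ in $U$. The lower bound follows in the same way with the subsolution $\ell-\kappa|x|^{1+\beta}-\phi(s)$.
\end{proof}

\section{Interior estimates}\label{s.interior}

We need a quantitative form of Lemma~\ref{l.BB}.

\begin{lemma}\label{l.lipschitz}
Let $h$ be bounded and $\A$-harmonic in $B_1$, and $M:=1+\osc_{B_1}h$. Then, with $c=c(n,\p)$,
$$
\sup_{B_{1/2}}|\nabla h|\le cM^{p_n/2}\quad\text{and}\quad[\nabla h]_{C^{0,\alpha_o}(B_{1/4})}\le cM^{p_n^2}.
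$$
\end{lemma}

\begin{proof}
By Lemmas~\ref{l.BB} and~\ref{l.interior_holder}, the function $N:=\max_i|\partial_ih|^{p_i}$ is continuous. Let $x_o$ maximize $(\frac34-|x|)^{p_n}N(x)$ in $\overline B_{3/4}$, and set $2d:=\frac34-|x_o|$ and $\lambda:=N(x_o)$. It suffices to show that $d^{p_n}\lambda\le cM^{p_n}$. This gives the first estimate, and the second one then follows from Lemma~\ref{l.interior_holder}.

We may assume that $\lambda>1$ and $d>0$. We have $N\le2^{p_n}\lambda$ in $B_d(x_o)$. Rescaling $h$ by \eqref{e.scaling} with $\omega:=d\lambda^{1/p_n}$, we obtain an $\A$-harmonic function $v$ in $B_1$ with $|\partial_iv|\le2^{p_n/2}$ for all $i$ and $|\partial_jv(0)|=1$ for some $j$. By Lemma~\ref{l.interior_holder}, $|\partial_jv|\ge\frac12$ in a ball $B_\rho$ with $\rho=\rho(n,\p)$. Thus $\rho/2\le\osc_{B_1}v\le M/\omega$, as required.
\end{proof}

From now on we write $\beta_o:=\min\{\beta,1/(p_n-1)\}$.

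\begin{lemma}\label{l.interior_obstacle}
Let $u$ be a weak solution to the obstacle problem in $B_1$, and suppose that $\osc u$, $\|f\|_\infty$ and $\|\nabla\psi\|_{C^{0,\beta}}$ are bounded by $\kappa\ge1$. Then $\|\nabla u\|_{C^{0,\alpha_1}(B_{1/4})}\le c$, where $\alpha_1=\alpha_1(n,\p,\beta)\in(0,1)$ and $c=c(n,\p,\beta,\kappa)$.
\end{lemma}

\begin{proof}
Fix $x_o\in B_{1/2}$ and let $\gamma:=\alpha_o\beta_o/(4p_n^2)$. We first claim that
\begin{equation}\label{e.almost_lip}
\osc_{B_r(x_o)}u\le cr^{1-\gamma}\quad\text{for }r\le\tfrac12 .
\end{equation}
Let $E(\lambda,\omega):=\{x:\sum_i\lambda^{2/p_i}(x-x_o)_i^2<\omega^2\}$, and let $\sigma\in(0,\frac12)$ be chosen below. Suppose that
\begin{equation}\label{e.induction_lip}
\osc_{E(\lambda,\omega)}u\le\omega
\end{equation}
for some $\omega\le\kappa$ and $\lambda\ge\lambda_o\ge(2\kappa)^{p_n}$. This is true for $(\lambda,\omega)=(\lambda_o,\kappa)$, since $E(\lambda_o,\kappa)\subset B_{1/2}(x_o)$.

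The rescaled function \eqref{e.scaling}, which we call $v$, solves an obstacle problem in $B_1$. Its right-hand side is bounded by $\kappa^2/\lambda$, and its obstacle differs from a constant by at most $\kappa\lambda^{-1/p_n}$. If $\lambda_o$ is large in terms of $\sigma$, Lemma~\ref{l.approx} with $\tilde u=v$ gives an $\A$-harmonic function $h$ with $|v-h|\le\sigma$. By comparison, $\osc h\le1$. Lemma~\ref{l.lipschitz} then implies $\osc_{B_\sigma}v\le N\sigma$ with $N=N(n,\p)\ge2$.

Since $E(N^{p_n}\lambda,N\sigma\omega)\subset E(\lambda,\sigma\omega)$, we obtain \eqref{e.induction_lip} for the pair $(N^{p_n}\lambda,N\sigma\omega)$. We choose $\sigma$ such that $N\sigma<1$ and $\sigma^{-\gamma}\ge N^{p_n/2}$. By induction, \eqref{e.induction_lip} holds for $\lambda_j=N^{jp_n}\lambda_o$ and $\omega_j=(N\sigma)^j\kappa$. The set $E(\lambda_j,\omega_j)$ contains the ball of radius $r_j:=\omega_j\lambda_j^{-1/2}\le\sigma^j$ around $x_o$, and $\omega_j/r_j=\lambda_j^{1/2}\le cr_j^{-\gamma}$. As $(r_j)$ is a geometric sequence, \eqref{e.almost_lip} follows.

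For small $r$, the dilation of $u$ at $x_o$ with radius $r$ satisfies the assumptions of Lemma~\ref{l.approx} with $\eps=cr^{\beta_o}$. By \eqref{e.almost_lip}, the $\A$-harmonic function with the same boundary values has oscillation at most $cr^{-\gamma}$. We approximate this function by its tangent plane at the origin and use Lemma~\ref{l.lipschitz}. For $\rho:=r^{1+\beta_o/2}$ we obtain an affine function $\ell$ such that in $B_\rho(x_o)$
$$
|u-\ell|\le cr\Big(r^{-\gamma p_n^2}(\rho/r)^{1+\alpha_o}+r^{\beta_o}\Big)\le c\rho\,r^{\alpha_o\beta_o/4}\le c\rho^{1+\alpha_o\beta_o/8}.
$$
The assertion follows from Lemma~\ref{l.campanato}.
\end{proof}

\section{Normalized solutions}\label{s.normalized}

For a unit vector $\nu$ let $H_\nu:=\{x\cdot\nu>0\}$ and $B_R^\nu:=B_R\cap H_\nu$. A \emph{normalized solution} in $B_R^\nu$, or in $H_\nu$, is a Lipschitz solution $v$ to \eqref{e.G} such that $|\partial_iv|\le3$ for all $i$ and
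$$
v(x)=\zeta\cdot x\quad\text{on the flat part of the boundary, for some }\zeta\perp\nu .
$$
We extend $v$ by $\zeta\cdot x$ to $\{x\cdot\nu\le0\}$.

In this section and the next one, $v_k$ are normalized solutions in $B_{R_k}^{\nu_k}$ with data $G^k$ and $\zeta_k$, where $R_k\to\infty$. By Lemma~\ref{l.interior_holder} and the Arzel\`a--Ascoli theorem, along a subsequence we have $G^k\to G$ in $C^1_{\rm loc}$, $\nu_k\to\nu$, $\zeta_k\to\zeta$ and
\begin{equation}\label{e.convergence}
v_k\to v\quad\text{locally uniformly in }\R^n\text{ and in }C^1_{\rm loc}(H_\nu).
\end{equation}
The limit $v$ is a normalized solution in $H_\nu$ with data $G$ and $\zeta$. We assume these convergences from now on, and we set
$$
q_k(x):=\frac{v_k(x)-\zeta_k\cdot x}{x\cdot\nu_k}\quad\text{for }x\in B_{R_k}^{\nu_k}.
$$

A \emph{boundary sequence} is a bounded sequence of points $x_k\in H_{\nu_k}$ with $d_k:=x_k\cdot\nu_k\to0$. With $y_k:=x_k-d_k\nu_k$, its blow-ups are
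\begin{equation}\label{e.blowup}
\tilde v_k(x):=\frac{v_k(y_k+d_kx)-\zeta_k\cdot y_k}{d_k}=\zeta_k\cdot x+(x\cdot\nu_k)\,q_k(y_k+d_kx),
\end{equation}
where the second formula holds in $H_{\nu_k}$. They are normalized solutions with the same data in half-balls whose radii tend to infinity. Hence a subsequence converges as in \eqref{e.convergence}. Note that $\tilde v_k(\nu_k)=q_k(x_k)$ and $\nabla\tilde v_k(\nu_k)=\nabla v_k(x_k)$.

The following version of Hopf's lemma requires ellipticity in the normal direction only.

\begin{lemma}\label{l.hopf}
Let $a\in\R$ and $\xi:=\zeta+a\nu$, and suppose that $\xi_j\nu_j\ne0$ for some $j$. Let $(x_k)$ be a boundary sequence.
\begin{itemize}
\item[(i)] If $v(x)<\xi\cdot x$ in $H_\nu$, then $\limsup_kq_k(x_k)<a$.
\item[(ii)] If $v(x)>\xi\cdot x$ in $H_\nu$, then $\liminf_kq_k(x_k)>a$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove (i), since (ii) follows by considering $-v_k$. We pass to a subsequence along which the upper limit is a limit and $y_k\to y$. As $G_j'(\xi_j)\nu_j^2>0$, there is $K>0$ with
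\begin{equation}\label{e.K}
\sum_iG_i'(\xi_i)\,(K\nu_i^2-1)>0 .
\end{equation}
Choose $\tau>0$ with $\tau+K\tau^2\le\frac12$. In $D_k:=\{0<x\cdot\nu_k<\tau\}\cap B_1(y_k)$ consider
$$
b_k(x):=(\zeta_k+a\nu_k)\cdot x-\eps\phi_k(x),\qquad\phi_k(x):=x\cdot\nu_k+K(x\cdot\nu_k)^2-|x-y_k|^2 .
$$
Since $|\nabla\phi_k|\le3+2K$ in $D_k$, we infer from \eqref{e.K} that for small $\eps>0$ and large $k$
$$
\sum_i(G_i^k)'(\partial_ib_k)\,\partial_i^2b_k=-2\eps\sum_i(G_i^k)'(\partial_ib_k)\big(K\nu_{k,i}^2-1\big)<0\quad\text{in }D_k .
$$
We also require that $\xi\cdot x-v\ge\eps$ on the compact set $\{x\cdot\nu=\tau\}\cap\overline B_1(y)$.

We now compare $v_k$ and $b_k$ on $\partial D_k$. On $\{x\cdot\nu_k=0\}$ we have $\phi_k\le0$, and so $v_k\le b_k$. On $\{x\cdot\nu_k=\tau\}$ we have $\phi_k\le\frac12$, and on $\partial B_1(y_k)$ we have $\phi_k\le-\frac12$. On these two parts, uniform convergence gives $v_k\le b_k$ for large $k$. Hence $v_k\le b_k$ in $D_k$. At $x_k=y_k+d_k\nu_k$ this reads $q_k(x_k)\le a-\eps(1+Kd_k-d_k)$, and the claim follows.
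\end{proof}

\begin{lemma}\label{l.affine}
If $v$ is affine in $H_\nu$, then $\osc_{B_1^{\nu_k}}\nabla v_k\to0$.
\end{lemma}

\begin{proof}
We have $v(x)=\xi\cdot x$ in $H_\nu$ with $\xi=\zeta+a\nu$ for some $a$. Choose $j$ with $\nu_j\ne0$. Then $(\zeta+a'\nu)_j\ne0$ for all but one value of $a'$. Applying Lemma~\ref{l.hopf} with $a'\downarrow a$ and $a'\uparrow a$, we find that $q_k\to a$ along every boundary sequence. By the second formula in \eqref{e.blowup}, the blow-ups along a boundary sequence $(x_k)$ then converge to $\xi\cdot x$ in $H_\nu$. The convergence takes place in $C^1_{\rm loc}(H_\nu)$, and therefore $\nabla v_k(x_k)\to\xi$. The same argument applies to subsequences. For points that stay away from the boundary, $\nabla v_k(x_k)\to\xi$ by \eqref{e.convergence}. Thus $\sup_{B_1^{\nu_k}}|\nabla v_k-\xi|\to0$.
\end{proof}

\section{The two alternatives}\label{s.alternatives}

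We keep the setting of Section~\ref{s.normalized}. In addition, we suppose that there are points $x_k\in B_1^{\nu_k}$ and a number $m$ with
\begin{equation}\label{e.persistent}
\lim_{k\to\infty}\Psi\big(\nabla v_k(x_k)\big)=\lim_{k\to\infty}\,\sup_{B_{R_k}^{\nu_k}}\Psi(\nabla v_k)=m .
\end{equation}
In particular, $\Psi(\nabla v)\le m$ in $H_\nu$. Our aim is to show that $v$ is affine. Either a subsequence of $(x_k)$ stays away from the boundary, or $(x_k)$ is a boundary sequence.

\subsection{First alternative}

\begin{lemma}\label{l.first}
If \eqref{e.persistent} holds and $\limsup_kx_k\cdot\nu_k>0$, then $v$ is affine in $H_\nu$.
\end{lemma}

\begin{proof}
A subsequence of $(x_k)$ converges to a point $x_o\in H_\nu$. By \eqref{e.convergence} we have $\Psi(\nabla v(x_o))=m$, and Lemma~\ref{l.smp} applies.
\end{proof}

\subsection{Second alternative}

\begin{lemma}\label{l.second}
If \eqref{e.persistent} holds and $x_k\cdot\nu_k\to0$, then $v$ is affine in $H_\nu$.
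\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the blow-ups \eqref{e.blowup} converge to some $\tilde v$. Then $\Psi(\nabla\tilde v)\le m$ in $H_\nu$, with equality at the point $\nu$. By Lemma~\ref{l.smp} and the boundary condition, $\tilde v(x)=\xi\cdot x$ in $H_\nu$, where
\begin{equation}\label{e.slope}
\xi=\zeta+a\nu,\qquad|\xi_i|\le3,\qquad\Psi(\xi)=m,\qquad a=\lim_{k\to\infty}q_k(x_k).
\end{equation}
We return to the original scale and set $w(x):=\xi\cdot x-v(x)$ and $e:=e(\xi)$. Then $w=0$ on $\partial H_\nu$. Since $\Psi(\nabla v)\le\Psi(\xi)$, we deduce from \eqref{e.convex} that
\begin{equation}\label{e.monotone_w}
e\cdot\nabla w\ge|\nabla w|^2\quad\text{in }H_\nu .
\end{equation}

\emph{The transversal case $e\cdot\nu\ne0$.} Every point of $H_\nu$ is joined to $\partial H_\nu$ by a segment parallel to $e$. By \eqref{e.monotone_w}, we have $w\ge0$ in $H_\nu$ if $e\cdot\nu>0$, and $w\le0$ if $e\cdot\nu<0$. Moreover, $e_j\nu_j\ne0$ for some $j$. As $e_j$ vanishes together with $\xi_j$, this means that $\xi_j\nu_j\ne0$.

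If $w$ had no zero in $H_\nu$, Lemma~\ref{l.hopf} would contradict the last identity in \eqref{e.slope}. Hence $w(x_o)=0$ for some $x_o\in H_\nu$. This is an extremal point of $w$, so that $\nabla v(x_o)=\xi$. By Lemma~\ref{l.smp}, $v$ is affine.

\emph{The tangential case $e\cdot\nu=0$.} Let $S_\tau:=\{0<x\cdot\nu<\tau\}$. In $S_\tau$ we have $|w|\le c\tau$. For non-negative $\eta\in C_0^\infty(\R^n)$, we integrate by parts in the tangential direction $e$ and obtain from \eqref{e.monotone_w}
$$
\int_{S_\tau}|\nabla w|^2\eta\dx\le-\int_{S_\tau}w\,e\cdot\nabla\eta\dx\le c(\eta)\tau^2 .
$$
By H\"older's inequality it follows that, for every $R>0$,
\begin{equation}\label{e.cauchy}
\frac1\tau\int_{S_\tau\cap B_R}|\nabla w|\dx\le c(R)\sqrt\tau .
\end{equation}
The vector field $X$ with components $X_i:=G_i(\partial_iv)-G_i(\xi_i)$ is divergence free in $H_\nu$, and $|X|\le c|\nabla w|$. For $\varphi\in C_0^\infty(\R^n)$ we test with $\varphi\min\{1,x\cdot\nu/\tau\}$ and let $\tau\to0$. In view of \eqref{e.cauchy}, this gives
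$$
\int_{H_\nu}X\cdot\nabla\varphi\dx=0 .
$$
Consequently, the Lipschitz function $\bar v$ that equals $v$ in $H_\nu$ and $\xi\cdot x$ in $\R^n\setminus H_\nu$ solves \eqref{e.G} in all of $\R^n$. It satisfies $|\partial_i\bar v|\le3$ and $\Psi(\nabla\bar v)\le m$, with equality in $\{x\cdot\nu<0\}$. By Lemma~\ref{l.smp}, $\bar v$ is affine.
\end{proof}

\section{Reduction of oscillation}\label{s.reduction}

The two alternatives give a modulus of continuity at the boundary that does not depend on $G$, $\nu$ or $\zeta$.

\begin{lemma}\label{l.reduction}
For every $\eps>0$ there is $\sigma=\sigma(n,\p,\eps)\in(0,1)$ such that every normalized solution $v$ in $B_1^\nu$ satisfies $\osc_{B_\sigma^\nu}\nabla v\le\eps$.
\end{lemma}

\begin{proof}
Otherwise, for every $k\ge2$ there is a normalized solution $u_k$ in $B_1^{\nu_k}$ whose gradient has oscillation larger than $\eps$ in the half-ball of radius $k^{-k}$. The function
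$$
\Phi_k(r):=\sup_{B_r^{\nu_k}}\Psi(\nabla u_k)
$$
is non-decreasing with values in $[0,12n]$. Hence there is $j=j(k)\in\{1,\dots,k\}$ such that $\Phi_k(k^{1-j})-\Phi_k(k^{-j})\le12n/k$.

The functions $v_k(x):=k^ju_k(k^{-j}x)$ are normalized solutions in $B_k^{\nu_k}$, and the oscillation of $\nabla v_k$ in $B_1^{\nu_k}$ exceeds $\eps$. A subsequence satisfies \eqref{e.convergence} and \eqref{e.persistent}. Its limit is affine by Lemma~\ref{l.first} or Lemma~\ref{l.second}. This contradicts Lemma~\ref{l.affine}.
\end{proof}

We now iterate Lemma~\ref{l.reduction} in intrinsic ellipsoids.

\begin{lemma}\label{l.decay}
Let $h$ be $\A$-harmonic in $B_{1/2}^\nu$ with $|\nabla h|\le M$, where $M\ge1$, and linear on the flat part of the boundary. Then
$$
\osc_{B_r^\nu}\nabla h\le cr^{\alpha_2}\quad\text{for }r\le\tfrac12,
$$
where $\alpha_2=\alpha_2(n,\p)\in(0,1)$ and $c=c(n,\p,M)$.
\end{lemma}

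\begin{proof}
For $\xi\in\R^n$ and $\lambda,\omega>0$, define $\mu_i>0$ and the half-ellipsoid $E$ by
$$
(|\xi_i|+\mu_i)^{p_i-2}\mu_i^2=\lambda,\qquad E:=\Big\{x\in H_\nu:\sum_i\mu_i^2x_i^2<\omega^2\Big\}.
$$
We call $(\xi,\lambda,\omega)$ admissible if $E\subset B_{1/2}^\nu$ and $|\partial_ih-\xi_i|\le\mu_i$ in $E$ for all $i$. The triple $(0,\lambda_o,\frac12)$ with $\lambda_o:=M^{p_n}$ is admissible.

Let $(\xi,\lambda,\omega)$ be admissible. We say that $\partial_ih$ is \emph{near zero} if $|\xi_i|\le2\mu_i$, and \emph{away from zero} otherwise. Let $\bar\xi_i:=0$ in the first case and $\bar\xi_i:=\xi_i$ in the second. We set
$$
v(y):=\frac{h(x)-\bar\xi\cdot x}\omega,\qquad y_i:=\frac{\mu_ix_i}\omega .
$$
The set $E$ corresponds to a half-ball $B_1^{\tilde\nu}$, and $v$ is linear on the flat part of its boundary. With $a_i(t):=|t|^{p_i-2}t$, the function $v$ solves $\sum_i\partial_i(G_i(\partial_iv))=0$, where
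$$
G_i(t):=\frac{\mu_i}\lambda\big(a_i(\bar\xi_i+\mu_it)-a_i(\bar\xi_i)\big).
$$
If $\partial_ih$ is near zero, then $|\partial_iv|\le3$ and $G_i=c_ia_i$ with $c_i=\mu_i^{p_i}/\lambda\in[3^{2-p_i},1]$. If $\partial_ih$ is away from zero, then $|\partial_iv|\le1$ and
$$
G_i'(t)=(p_i-1)\Big(\frac{|\xi_i+\mu_it|}{|\xi_i|+\mu_i}\Big)^{p_i-2}.
$$
For $|t|\le1$ the quotient in brackets lies in $[\frac13,1]$. In this case we redefine $G_i$ outside $[-1,1]$ so that it is of class $C^1$ and affine on each of the two half-lines. Then $G\in\mathcal G$, and $v$ is a normalized solution in $B_1^{\tilde\nu}$.

We apply Lemma~\ref{l.reduction} with $\eps:=2^{-p_n/2}$. Let $\xi'$ be the value of $\nabla h$ at some point of $\sigma E$. Then
$$
|\partial_ih-\xi_i'|\le\eps\mu_i\quad\text{in }\sigma E,\qquad|\xi_i'-\xi_i|\le\mu_i .
$$
Let $\mu_i'$ and $E'$ correspond to the triple $(\xi',\lambda/2,\eps\sigma\omega)$. If $\mu_i'\le\mu_i$, then $|\xi_i'|+\mu_i'\le2(|\xi_i|+\mu_i)$, and so $\lambda/2\le2^{p_i-2}\lambda(\mu_i'/\mu_i)^2$. Thus $\mu_i'\ge\eps\mu_i$ in any case. It follows that $E'\subset\sigma E$ and that the new triple is admissible.

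By induction we obtain admissible triples with $\lambda_j=2^{-j}\lambda_o$ and $\omega_j=\frac12(\eps\sigma)^j$ for all $j\in\N_0$. At the $j$-th step we have $\mu_i\le\lambda_j^{1/p_i}\le\lambda_o^{1/2}2^{-j/p_n}$. Hence the corresponding half-ellipsoid contains the half-ball of radius $\lambda_o^{-1/2}\omega_j$, and the oscillation of $\nabla h$ in it is at most $c2^{-j/p_n}$. This proves the claim with $\alpha_2:=\log2/(p_n|\log(\eps\sigma)|)$.
\end{proof}

\begin{remark}
Let $h$ be a globally Lipschitz solution to $\Div\A(\nabla h)=0$ in a half-space $H_\nu$, with linear boundary values. Applying Lemma~\ref{l.decay} to $h(Rx)/R$ and letting $R\to\infty$ shows that $h$ is linear.
\end{remark}

The Lipschitz bound in Lemma~\ref{l.decay} is automatic in the situation that we need.

\begin{lemma}\label{l.flat}
Let $h$ be $\A$-harmonic in $B_1^\nu$ with $L$-Lipschitz boundary values $g$, and suppose that $g(x)=\zeta\cdot x$ on the flat part of the boundary, where $\zeta\perp\nu$. Then there is $\xi\in\R^n$ such that
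$$
|\xi|\le c\quad\text{and}\quad|h(x)-\xi\cdot x|\le c|x|^{1+\alpha_2}\quad\text{in }B_{1/2}^\nu,
$$
with $c=c(n,\p,L)$.
\end{lemma}

\begin{proof}
By comparison $|h|\le L$, so $h$ solves the obstacle problem with $f=0$ and $\psi=-L$. If $y\cdot\nu=0$ and $|y|\le\frac34$, then $|g(x)-\zeta\cdot x|\le32L|x-y|^2$ on $\partial B_1^\nu$. Lemma~\ref{l.growth}\,(a) at the point $y$ gives $|h(x)-\zeta\cdot y|\le c|x-y|$.

For $x\in B_{1/2}^\nu$ and $d:=x\cdot\nu$, the oscillation of $h$ in $B_{d/2}(x)$ is therefore at most $cd$. Lemma~\ref{l.lipschitz}, applied to a dilation, gives $|\nabla h(x)|\le c$. By Lemma~\ref{l.decay}, $\nabla h$ has a limit $\xi$ at the origin, and $|\nabla h(x)-\xi|\le c|x|^{\alpha_2}$. We conclude by integrating along rays.
\end{proof}

\section{The final argument}\label{s.final}

\subsection{The global Lipschitz bound}

Assume the hypotheses of Theorem~\ref{t.main}. We choose $\kappa\ge1$ larger than the diameter of $\Omega$ and the norms of $f$, $g$ and $\psi$. Since $\Omega$ is bounded and of class $C^{1,\beta}$, we may also assume that for every $x_o\in\partial\Omega$ with inner normal $\nu$
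\begin{equation}\label{e.domain}
B_{1/\kappa}\cap\big\{x\cdot\nu>\kappa|x|^{1+\beta}\big\}\subset\Omega-x_o\subset\big\{x\cdot\nu>-\kappa|x|^{1+\beta}\big\}.
\end{equation}
In the following, constants may depend on all the quantities listed in the theorem, whereas exponents depend only on $n$, $\p$ and $\beta$.

For every $x_o\in\partial\Omega$ we have $|u(x)-g(x_o)|\le c|x-x_o|$ a.e.\ in $\Omega$. This follows from Lemma~\ref{l.growth} in cases (i) and (ii), and it is clear in case (iii). For $x\in\Omega$ and $d:=\dist(x,\partial\Omega)$, we infer that $\osc_{B_d(x)}u\le cd$. Lemma~\ref{l.interior_obstacle}, applied to the dilation at $x$ with radius $d$, yields
\begin{equation}\label{e.whitney}
|\nabla u(x)|\le c,\qquad|\nabla u(y)-\nabla u(x)|\le c\Big(\frac{|y-x|}d\Big)^{\alpha_1}\quad\text{for }y\in B_{d/4}(x).
\end{equation}
In particular, the extension of $u$ by $g$ is Lipschitz continuous in $\R^n$. We denote it by $u$ as well.

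\subsection{Approximation at boundary points}

We claim that for $x_o\in\partial\Omega$ and small $\rho$ there is an affine function $\ell$ with
\begin{equation}\label{e.boundary}
|u-\ell|\le c\rho^{1+\alpha_3}\quad\text{in }\Omega\cap B_\rho(x_o),\qquad\text{where }\alpha_3:=\tfrac14\alpha_2\beta_o .
\end{equation}
Let $x_o=0$, and let $\ell_g$ be the first order Taylor polynomial of $g$ at $0$. Define $r$ by $\rho=r^{1+\beta_o/2}$, and set $\delta:=\kappa(2r)^{1+\beta}$ and $z:=\delta\nu$. For small $\rho$ we have $\delta\le\rho\le r/8$.

By \eqref{e.domain}, the half-ball $U:=z+B_r^\nu$ is contained in $\Omega$. Moreover, if $x$ lies on the flat part of $\partial U$, then $x-2\delta\nu\notin\Omega$. Hence $|u-\ell_g|\le\eta:=cr^{1+\beta}$ on this flat part. The function
$$
\tilde u:=\ell_g+(u-\ell_g-\eta)_+-(\ell_g-u-\eta)_+
$$
is Lipschitz continuous with a constant independent of $r$. It satisfies $|\tilde u-u|\le\eta$, and it equals $\ell_g$ on the flat part of $\partial U$.

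We subtract $\ell_g(z)$ from $u$, $\tilde u$ and $\psi$, and dilate at $z$ with radius $r$. Lemma~\ref{l.approx} then applies in $B_1^\nu$ with $\eps=cr^{\beta_o}$, and the resulting $\A$-harmonic function satisfies the assumptions of Lemma~\ref{l.flat}. Scaling back, we find an affine function $\ell$ with $|\nabla\ell|\le c$ such that
$$
|u-\ell|\le cr\big((\rho/r)^{1+\alpha_2}+r^{\beta_o}\big)\le c\rho\,r^{\alpha_2\beta_o/2}\le c\rho^{1+\alpha_3}\quad\text{in }z+B_{2\rho}^\nu .
$$
If $x\in\Omega\cap B_\rho$, then $x\cdot\nu>-\delta$ by \eqref{e.domain}, and so $x+2\delta\nu\in z+B_{2\rho}^\nu$. Since $u$ and $\ell$ are Lipschitz continuous and $\delta\le c\rho^{1+\alpha_3}$, we obtain \eqref{e.boundary}.

\subsection{Proof concluded}

Fix $\vartheta\in(0,1)$ with $\vartheta(1+\alpha_3)>1$. Let $x_o\in\Omega$, let $\rho$ be small, and set $r:=\rho^\vartheta\ge4\rho$. If $\dist(x_o,\partial\Omega)\ge r$, then by \eqref{e.whitney} the function $u$ differs from its tangent plane at $x_o$ by at most $c\rho^{1+(1-\vartheta)\alpha_1}$ in $B_\rho(x_o)$. Otherwise $B_\rho(x_o)\subset B_{2r}(\bar x)$ for some $\bar x\in\partial\Omega$. In this case \eqref{e.boundary} provides an affine function that differs from $u$ by at most $c\rho^{\vartheta(1+\alpha_3)}$ in $\Omega\cap B_\rho(x_o)$. Thus Lemma~\ref{l.campanato} applies with
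$$
\alpha:=\min\big\{(1-\vartheta)\alpha_1,\ \vartheta(1+\alpha_3)-1\big\},
$$
and Theorem~\ref{t.main} is proved.

\appendix

\section{A discontinuous solution}\label{s.example}

Here we prove Theorem~\ref{t.example}. We write $x=(t,y)\in\R\times\R^k$, where $k=n-1\ge5q-3$. With $z:=(-1,0)$ and $R>1$ to be chosen, let
$$
\Omega:=B_R(z)\setminus\overline{B_1(z)} .
$$
Let $g$ be a smooth function that equals $1$ on the inner sphere and $0$ on the outer one, and let $u$ be $\A$-harmonic in $\Omega$ with boundary values $g$. By comparison, $0\le u\le1$.

As in \cite{BK}, we use the dual norm $\rho:=(\sum_i|y_i|^{q'})^{1/q'}$ with $q'=q/(q-1)$. It satisfies
\begin{equation}\label{e.dual}
|\partial_{y_i}\rho|^{q-2}\partial_{y_i}\rho=\frac{y_i}\rho,\qquad y\cdot\nabla_y\rho=\rho,\qquad\rho^2\le k|y|^2 .
\end{equation}
With $\theta:=1/(4k)$ and $\eps:=(q-2p)/q$, we define
$$
D:=\Omega\cap\big\{|t|<\theta\rho^2\big\},\qquad V:=\frac12-\rho^\eps+\frac{t^2}{\theta^2\rho^4}.
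$$
Where $|t|\le\theta\rho^2$, we have $|x-z|^2\ge1+2t+|y|^2\ge1+\frac12|y|^2$. Hence $\overline D$ meets the inner sphere only at the origin, and $\rho$ is as small as we wish in $D$ if $R$ is close to $1$.

We show that $V$ is a supersolution in $D$. Let $m:=-\partial_\rho V=\eps\rho^{\eps-1}+4\theta^{-2}t^2\rho^{-5}$, so that $m>0$ and $-\partial_\rho m\le5m/\rho$. By \eqref{e.dual}, the $y$-components of $\A(\nabla V)$ form the field $-m^{q-1}y/\rho$. It is of class $C^1$ for $y\ne0$, and its divergence equals
$$
-(q-1)m^{q-2}\partial_\rho m-(k-1)\frac{m^{q-1}}\rho\le-\frac{m^{q-1}}\rho\le-\eps^{q-1}\rho^{\eps(q-1)-q}.
$$
On the other hand, $\partial_t(|\partial_tV|^{p-2}\partial_tV)\le c(p,k)\rho^{-2p}$ in $D$. Since $\eps(q-1)-q<-2p$, we can fix $R$ such that
$$
\Div\A(\nabla V)\le0\quad\text{and}\quad\rho^\eps\le\tfrac14\quad\text{in }\overline D\setminus\{0\}.
$$

Let $W:=\min\{V,1\}$ in $D$ and $W:=1$ in $\Omega\setminus D$. Since $V\ge\frac54$ where $|t|=\theta\rho^2>0$, the function $W$ is locally Lipschitz in $\overline\Omega\setminus\{0\}$. Moreover, $\frac14\le W\le1$, and $W=1$ on the inner sphere away from the origin. In $D$ we have
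$$
|\partial_tV|^p+|\nabla_yV|^q\le c\rho^{-q}\quad\text{and}\quad|D\cap\{\rho<\delta\}|\le c\delta^{k+2}.
$$
As $k+2>q$, it follows that $W\in W^{1,\p}(\Omega)$. Therefore $\varphi:=(u-W)_+$ belongs to $W_0^{1,\p}(\Omega)$. It is bounded, and it vanishes where $W=1$.

Let $\chi_\delta:=\min\{1,(\rho/\delta-1)_+\}$. Then $\chi_\delta\varphi\in W_0^{1,1}(D)$, and $\nabla V$ is bounded on its support. Hence
$$
\int_D\chi_\delta\,\A(\nabla V)\cdot\nabla\varphi\dx\ge-\int_D\varphi\,\A(\nabla V)\cdot\nabla\chi_\delta\dx\ge-c\delta^{k+2-q},
$$
where we used that $\chi_\delta$ depends only on $y$. We let $\delta\to0$ and subtract the equation for $u$. This gives
$$
\int_{\{\varphi>0\}}\big(\A(\nabla u)-\A(\nabla V)\big)\cdot\nabla(u-V)\dx\le0,
$$
and $\varphi=0$ by \eqref{e.monotone}. In particular, $u\le\frac34$ a.e.\ in the open set $\Omega\cap\{|t|<\frac12\theta\rho^2\}$, whose closure contains the origin. A function in $C^0(\overline\Omega)$ with the same trace as $u$ would take the value $g(0)=1$ there. Hence $u\notin C^0(\overline\Omega)$, and Theorem~\ref{t.example} is proved.

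\end{document}
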